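\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bm}{\mathfrak{m}}
\newcommand{\tc}{*\Delta,\ba_{\bullet}}
\newcommand{\tb}{\tau_b(\Delta,\ba_{\bullet})}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Big test ideals via the determinant trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Schwede's theorem that the big test ideal of a triple $(R,\Delta,\ba_\bullet)$ is the smallest uniformly $(\Delta,\ba_\bullet,F)$-compatible ideal containing a nonzerodivisor. The proof starts from the definition of tight closure, applies to every reduced $F$-finite ring, and includes the existence of big test elements. It does not use regular rings, strong $F$-regularity, Matlis duality, completion or a reduction to the local case.
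\end{abstract}
\maketitle

\section{Introduction}

In this paper, we revisit the comparison between two descriptions of the big test ideal of a reduced $F$-finite ring $R$. The first comes from tight closure theory: the big test ideal consists of the elements that can serve as the multiplier in every tight closure relation, in every module; see \cite{HH90} and \cite{Hochster}. The second refers only to the ideals that are preserved by all maps $F^e_*R\to R$, which are called \emph{uniformly $F$-compatible}. In \cite[Theorem 6.3]{Centers}, Schwede proved that the two descriptions agree, even in the presence of a divisor $\Delta$ and a graded system of ideals $\ba_\bullet$. This extended work of Lyubeznik and Smith \cite{LS} and of Hara and Takagi \cite{HT}, and the second description has since become a standard definition; see \cite{NonQGor} and \cite{ST}. We reprove the theorem in its original generality.

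\vskip 6pt\noindent
{\bf Theorem \ref{ThmMain}} (Schwede). {\it For every triple $(R,\Delta,\ba_\bullet)$, the uniformly $(\Delta,\ba_\bullet,F)$-compatible ideals that meet $R^\circ$ have a smallest member, and it is the big test ideal $\tb$.}
\vskip 6pt

The proof in \cite{Centers} has two stages. The first is the existence of test elements. Following Hochster and Huneke \cite{HH89}, one passes to a regular open subset of $\Spec R$, uses the flatness of Frobenius to see that this subset is strongly $F$-regular, and then clears denominators in a uniform way. The later treatments of the $F$-finite case that I know take the same route; see \cite[Proposition 3.21]{NonQGor}, \cite[Lemma 3.6]{ST} and, recently, \cite[Section 3]{Ajit}. The second stage makes the connection with tight closure. One describes $\Ann_R 0^{\tc}_{E_R}$ over a local ring by \cite[Lemma 2.1]{HT}, identifies this ideal with $\tb$, shows that test ideals and compatible ideals behave well under localization and completion, and finishes by Matlis duality.

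We replace the first stage with the following observation. If we expand elements in a basis of the total ring of fractions over its $p$th powers, we find a single $c\in R^\circ$ such that
\[
c^pJ\subseteq J^2
\]
for every compatible ideal $J$. When $J$ meets $R^\circ$, the determinant trick puts a power of $c$ in $J$, and the exponent is then easily lowered.

\vskip 6pt\noindent
{\bf Proposition \ref{PropCube}.} {\it There is $c\in R^\circ$ such that $c^3$ belongs to every uniformly $(\Delta,\ba_\bullet,F)$-compatible ideal that meets $R^\circ$.}
\vskip 6pt

We replace the second stage by looking at one tight closure relation at a time. For an element $z$ in the tight closure of zero in some module, let $J(z)$ be the ideal of multipliers that work for $z$ and for all powers of Frobenius. In Section \ref{SecTest} we show that the ideals $J(z)$ are \emph{exactly} the compatible ideals that meet $R^\circ$. The intersection of the first family is $\tb$ by definition, and the second family contains its own intersection by Proposition \ref{PropCube}. This proves the theorem. No result about tight closure or $F$-singularities is quoted along the way.

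Several of the ingredients have appeared before. Over a regular ring, the translation of compatibility into a containment in $J^{[p]}$ goes back to Fedder \cite[Lemma 1.6]{Fedder}; also see \cite{BMS}. Huneke applied the determinant trick to test ideals in \cite{Huneke}, in order to bound equations of integral dependence. The device that lowers the exponent to $3$ is that of Hochster and Huneke; see \cite{HH89} and \cite{Hochster}. The ideals $J(z)$ are a version for triples of the ideals in Sharp's theory of graded annihilators \cite{Sharp07}, which he matched with the uniformly $F$-compatible ideals of an $F$-pure local ring in \cite{Sharp14}. The computation in Lemma \ref{LemJz} is the one in Takagi's argument for \cite[Theorem 2.22]{Centers} (compare with \cite[Theorem 4.1]{EH}), and Lemma \ref{LemInjective} is a global form of one implication of \cite[Lemma 5.1]{Centers}. What I have not seen elsewhere is the construction of test elements from $c^pJ\subseteq J^2$, and the deduction of the theorem from the equality of the two families of ideals.

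For completeness, in Section \ref{SecCenters} we also prove the theorem of \cite{Centers} on unions of centers of $F$-purity, which needs only the definitions.

\section{Definitions and notations}
\label{SecDefs}

Throughout, $R$ is a reduced noetherian ring of characteristic $p>0$. For an $R$-module $M$, we write $F^e_*M$ for $M$ with $r\in R$ acting as $r^{p^e}$. We always assume that $R$ is \emph{$F$-finite}, meaning that $F_*R$ is finitely generated. The set $R^\circ$ of elements outside all minimal primes is the set of nonzerodivisors, and $K=(R^\circ)^{-1}R$ is a finite product of $F$-finite fields. An additive map $\phi:K\to K$ is \emph{$p^{-e}$-linear} if $\phi(r^{p^e}x)=r\phi(x)$ for all $r,x\in K$.

\subsection{Triples}

\begin{definition}\cite[Section 2.1]{Centers}
A \emph{triple} $(R,\Delta,\ba_\bullet)$ consists of $R$, an effective $\mathbb{R}$-divisor $\Delta$ on $\Spec R$, and ideals $\ba_i$ for $i\geq0$, each meeting $R^\circ$, with $\ba_0=R$ and $\ba_i\ba_j\subseteq\ba_{i+j}$. We allow $\Delta\neq0$ only when $R$ is a normal domain.
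\end{definition}

We fix a triple for the rest of the paper. For $e\geq 0$, set
\[
D_e=\lceil (p^e-1)\Delta\rceil,\qquad L_e=R(D_e),\qquad H_e=\Hom_R(F^e_*L_e,R).
\]
Here $R(D)\subseteq K$ is the module of global sections of $\mathcal{O}(D)$, and $L_e=R$ if $\Delta=0$. Thus $L_0=R$, each $L_e$ contains $R$, and each $F^e_*L_e$ is a finitely generated $R$-module. By inverting $R^\circ$, we identify $H_e$ with the set of $p^{-e}$-linear maps $\phi:K\to K$ such that $\phi(L_e)\subseteq R$.

\begin{definition}\cite[Definition 3.1]{Centers}
An ideal $J\subseteq R$ is \emph{uniformly $(\Delta,\ba_\bullet,F)$-compatible}, or just \emph{compatible}, if $\phi(aJ)\subseteq J$ whenever $e>0$, $\phi\in H_e$ and $a\in\ba_{p^e-1}$.
\end{definition}

Notice that the same condition is automatic for $e=0$, and that any intersection of compatible ideals is compatible. The following standard lemma contains all of the bookkeeping that $\Delta$ and $\ba_\bullet$ require; compare with \cite[Proof of Lemma 2.5]{Takagi}.

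\begin{lemma}
\label{LemTwist}
For $e,k\geq0$ and $\phi\in H_k$, we have
\[
\phi(L_{e+k})\subseteq L_e\qquad\text{and}\qquad(\ba_{p^e-1})^{p^k}\ba_{p^k-1}\subseteq\ba_{p^{e+k}-1}.
\]
\end{lemma}
\begin{proof}
The identity $p^k(p^e-1)+(p^k-1)=p^{e+k}-1$ gives the second containment, and it also gives $D_{e+k}\leq p^kD_e+D_k$. For the first containment we may assume that $\Delta\neq0$. If $x\in L_{e+k}$ and $r\in R(-D_e)$, then $r^{p^k}x\in L_k$, so that $r\phi(x)=\phi(r^{p^k}x)\in R$. Since $R$ is normal, $\phi(x)\in(R:_KR(-D_e))=L_e$.
\end{proof}

\subsection{Tight closure and big test ideals}

Suppose that $z$ is an element of an arbitrary $R$-module $M$. For $e\geq0$, set
\[
I_e(z)=\{\,r\in R : z\otimes ar=0\text{ in }M\otimes_RF^e_*L_e\text{ for all }a\in\ba_{p^e-1}\,\},
\qquad J(z)=\bigcap_{e\geq0}I_e(z).
\]
These are ideals, because multiplication on $L_e$ by an element of $R$ is an $R$-linear endomorphism of $F^e_*L_e$. Notice that $J(z)\subseteq I_0(z)=\Ann_Rz$.

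\begin{definition}\cite[Section 2.2]{Centers}
\label{DefTau}
The \emph{tight closure} $0^{\tc}_M$ is the set of $z\in M$ for which some $d\in R^\circ$ lies in $I_e(z)$ for all $e\gg0$. For $N\subseteq M$, the module $N^{\tc}_M$ is the preimage of $0^{\tc}_{M/N}$ in $M$. The \emph{big test ideal} is
\[
\tb=\bigcap_M\ \bigcap_{z\in 0^{\tc}_M}J(z),
\]
where $M$ runs over all $R$-modules. Its elements in $R^\circ$ are the \emph{big sharp test elements}.
\end{definition}

\begin{remark}
In \cite{Centers}, both notions are phrased for arbitrary $N\subseteq M$, by asking that $z\otimes ar$ lie in the image of $N\otimes_RF^e_*L_e$. By right exactness of the tensor product, this says that $z\otimes ar$ vanishes in $(M/N)\otimes_RF^e_*L_e$. So Definition \ref{DefTau} is the definition used there.
\end{remark}

\section{Uniformly $F$-compatible ideals that meet $R^\circ$}
\label{SecCube}

In this section, we find one nonzerodivisor that lies in all the compatible ideals meeting $R^\circ$. We begin by choosing coordinates on $K$ and clearing their denominators.

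\begin{lemma}
\label{LemBasis}
There exist $c\in R^\circ$, $\alpha\in\ba_{p-1}$, $b_1,\dots,b_m\in R$ and $\phi_1,\dots,\phi_m\in H_1$ such that
\[
\phi_1(\alpha)=c\qquad\text{and}\qquad c^px=\sum_{i=1}^m\phi_i(\alpha x)^p\,b_i\quad\text{for all }x\in K.
\]
\end{lemma}
\begin{proof}
For each field factor of $K$, choose a basis over its subfield of $p$th powers that begins with $1$, and pad these finite lists with zeros so that they have equal length. This gives elements $b_1=1,b_2,\dots,b_m$ of $K$ and $p^{-1}$-linear maps $\theta_i:K\to K$ with
\[
\theta_1(1)=1\qquad\text{and}\qquad x=\sum_i\theta_i(x)^p\,b_i\quad\text{for all }x\in K.
\]
For $i>1$, replacing $(b_i,\theta_i)$ by $(s^pb_i,s^{-1}\theta_i)$ for a suitable $s\in R^\circ$ puts $b_i$ in $R$. Since $F_*L_1$ is finitely generated, there is $t\in R^\circ$ such that every $\phi_i:=t\theta_i$ lies in $H_1$. Choose $u\in\ba_{p-1}\cap R^\circ$, and set $\alpha=u^p$ and $c=tu$. Then $\phi_i(\alpha x)=c\,\theta_i(x)$, which gives both formulas.
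\end{proof}

We keep this choice of $c$, $\alpha$ and $\phi_i$ from now on.

\begin{proposition}
\label{PropCube}
Every compatible ideal $J$ that meets $R^\circ$ contains $c^3$.
\end{proposition}
\begin{proof}
If $x\in J$, then each $\phi_i(\alpha x)$ is in $J$. Therefore Lemma \ref{LemBasis} gives
\[
c^pJ\subseteq J^p\subseteq J^2.
\]
Let $x_1,\dots,x_h$ generate $J$, and write $c^px_i=\sum_jy_{ij}x_j$ with $y_{ij}\in J$. The determinant of the matrix $(c^p\delta_{ij}-y_{ij})$ annihilates $J$, and so it is zero because $J$ contains a nonzerodivisor. It is also congruent to $c^{ph}$ modulo $J$. Thus $c^{ph}\in J$.

Now let $n\geq0$ be the least integer with $c^n\in J$, and set $l=\lceil n/p\rceil$. Then $c^{pl}\in J$, and so $c^{l+1}=\phi_1(\alpha c^{pl})\in J$. Hence $n\leq l+1\leq(n+3)/2$, that is, $n\leq3$.
\end{proof}

\section{Relations to big test ideals}
\label{SecTest}

In this section, we identify the compatible ideals with the ideals $J(z)$ and deduce the main theorem.

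\begin{lemma}
\label{LemJz}
Suppose that $M$ is an $R$-module and $z\in M$. Then $J(z)$ is compatible. Furthermore, $J(z)$ meets $R^\circ$ if and only if $z\in0^{\tc}_M$.
\end{lemma}
\begin{proof}
We claim that for all $e,k\geq0$, $\phi\in H_k$ and $a'\in\ba_{p^k-1}$,
\begin{equation}
\label{EqShift}
\phi\bigl(a'I_{e+k}(z)\bigr)\subseteq I_e(z).
\end{equation}
Indeed, take $r\in I_{e+k}(z)$ and $a\in\ba_{p^e-1}$. By Lemma \ref{LemTwist}, we have $z\otimes a^{p^k}a'r=0$ in $M\otimes_RF^{e+k}_*L_{e+k}$, and $\phi$ restricts to an $R$-linear map $F^{e+k}_*L_{e+k}\to F^e_*L_e$. Applying $\mathrm{id}_M\otimes\phi$ gives $z\otimes a\,\phi(a'r)=0$, which proves the claim. Since (\ref{EqShift}) holds for every $e$, the ideal $J(z)$ is compatible.

If $J(z)$ meets $R^\circ$, then $z\in0^{\tc}_M$ by definition. Conversely, suppose that $d\in R^\circ$ lies in $I_e(z)$ for all $e\geq n$, where $n>0$. By (\ref{EqShift}), the element $cd=\phi_1(\alpha d^p)$ lies in $I_e(z)$ for all $e\geq n-1$. After $n$ such steps, we obtain $c^nd\in J(z)$.
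\end{proof}

\begin{lemma}
\label{LemInjective}
Suppose that $J$ is a compatible ideal, that $E$ is an injective $R$-module, and that $z\in E$ is annihilated by $J$. Then $J\subseteq J(z)$. In particular, if $z$ is the image of $1$ under an embedding of $R/J$ in an injective module, then $J=J(z)$.
\end{lemma}
\begin{proof}
For a finitely generated $R$-module $P$, consider the natural map
\[
E\otimes_RP\longrightarrow\Hom_R(\Hom_R(P,R),E),\qquad w\otimes x\longmapsto\bigl(\phi\mapsto\phi(x)w\bigr).
\]
It is an isomorphism, because it is one for $P=R^n$, both sides are right exact in $P$, and $P$ is finitely presented. Take $P=F^e_*L_e$, and let $r\in J$ and $a\in\ba_{p^e-1}$. For every $\phi\in H_e$ we have $\phi(ar)z\in Jz=0$, and therefore $z\otimes ar=0$. Thus $J\subseteq J(z)$. The last statement follows since $J(z)\subseteq\Ann_Rz$.
\end{proof}

\begin{theorem}\cite[Theorem 6.3]{Centers}
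\label{ThmMain}
For every triple $(R,\Delta,\ba_\bullet)$, the uniformly $(\Delta,\ba_\bullet,F)$-compatible ideals that meet $R^\circ$ have a smallest member, and it is $\tb$. In particular, big sharp test elements exist.
\end{theorem}
\begin{proof}
By Lemmas \ref{LemJz} and \ref{LemInjective}, the ideals $J(z)$ that occur in the definition of $\tb$ are exactly the compatible ideals meeting $R^\circ$. Their intersection $\tb$ is compatible, and it contains $c^3\in R^\circ$ by Proposition \ref{PropCube}.
\end{proof}

The non-finitistic test ideal is also commonly defined as an annihilator in an injective hull, or by the formula of Hara and Takagi. We did not need to know that these definitions agree with Definition \ref{DefTau}, and we can now deduce it. Thus Theorem \ref{ThmMain} holds whichever one is adopted.

\begin{corollary}\cite[Lemma 2.1]{HT}, \cite[Theorem 2.22]{Centers}
\begin{itemize}
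\item[(a)] If $E$ is an injective module that contains a copy of $R/\bm$ for every maximal ideal $\bm$, then
\[
\tb=\bigcap_{N\subseteq M}\bigl(N:_RN^{\tc}_M\bigr)=\Ann_R0^{\tc}_E.
\]
\item[(b)] If $d$ is any big sharp test element, for example $d=c^3$, then
\[
\tb=\sum_{e\geq0}\ \sum_{\phi\in H_e}\phi(d\,\ba_{p^e-1}).
\]
\end{itemize}
\end{corollary}
\begin{proof}
Write $\tau=\tb$. In (a), each ideal is contained in the next, the first because $J(z)\subseteq\Ann_Rz$. Suppose that $r\notin\tau$. The submodule of $R/\tau$ generated by $r$ has a simple quotient, and so by injectivity there is a map $g:R/\tau\to E$ with $g(r)\neq0$. The element $z=g(1)$ is annihilated by $\tau$, and so it lies in $0^{\tc}_E$ by Theorem \ref{ThmMain} and Lemma \ref{LemInjective}. Since $rz\neq0$, this proves (a).

The sum in (b) is an ideal that contains $d$, and it lies in $\tau$ since $\tau$ is compatible. So it is enough to show that the sum is compatible. For $\phi\in H_e$, $\psi\in H_k$, $a\in\ba_{p^e-1}$ and $a'\in\ba_{p^k-1}$, we have $\phi(a\,\psi(da'))=(\phi\circ\psi)(d\,a^{p^k}a')$. By Lemma \ref{LemTwist}, $\phi\circ\psi\in H_{e+k}$ and $a^{p^k}a'\in\ba_{p^{e+k}-1}$, as desired.
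\end{proof}

\section{Unions of centers of $F$-purity}
\label{SecCenters}

In this section, we record a direct proof of the other theorem highlighted in the introduction of \cite{Centers}. The argument is Schwede's with the intermediate statements removed, and we claim no novelty for it.

The triple is \emph{sharply $F$-pure} if $\phi(a)=1$ for some $e>0$, $\phi\in H_e$ and $a\in\ba_{p^e-1}$. A prime $Q$ is a \emph{center of sharp $F$-purity} if there are no $e>0$, $a\in\ba_{p^e-1}$ and $f\in QR_Q$ for which the map $R_Q\to(F^e_*L_e)_Q$ sending $1$ to $af$ splits.

\begin{theorem}\cite[Theorem 7.1]{Centers}
\label{ThmUnion}
If $(R,\Delta,\ba_\bullet)$ is sharply $F$-pure and the ideal $I$ is an intersection of centers of sharp $F$-purity, then $R/I$ is $F$-pure.
\end{theorem}
\begin{proof}
Choose $e>0$, $\phi\in H_e$ and $a\in\ba_{p^e-1}$ with $\phi(a)=1$, and define $\psi:F^e_*R\to R$ by $\psi(x)=\phi(ax)$. Suppose that $Q$ is a center and $f\in Q$. If $\psi(f)\notin Q$, then $\psi(f)^{-1}\phi$ splits the map $1\mapsto af$ over $R_Q$, which is impossible. Thus $\psi$ preserves every center, and hence it preserves $I$. The induced map $F^e_*(R/I)\to R/I$ sends $1$ to $1$.
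\end{proof}

\begin{remark}
The application of Theorem \ref{ThmUnion} in characteristic zero, \cite[Corollary 7.3]{Centers}, also requires the reduction of centers of log canonicity modulo $p$. We do not revisit that step.
\end{remark}

\section{Further Questions}

When $\Delta=0$, the ideals $J(z)$ make sense for rings that are not $F$-finite, but Lemma \ref{LemBasis} is no longer available. One may still ask about its consequence.

\begin{question}
For which reduced excellent rings $R$ of characteristic $p>0$ is there an element $c\in R^\circ$ such that $c\,J(z)\subseteq J(z)^2$ for every element $z$ of every $R$-module?
\end{question}

\end{document}
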